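# Maximal thresholding tests for graphons and the quasirandomness conjecture for signed subgraph counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider testing the Erdős–Rényi graph $G(n,1/2)$ against a graphon. Bangachev and Bresler conjectured that whenever a polynomial of bounded degree separates the two hypotheses, so does the signed count of a star, a triangle or a four-cycle. We show that the conjecture is false, already for a block model with three communities. The conjectured list misses sparse signals among the codegrees, which thresholding detects. For graphons of bounded rank we prove a corrected statement, in which five signed counts control all others. Under a mild condition on rare vertices, a single maximal thresholding test is then consistent whenever any polynomial of bounded degree separates the hypotheses. For general graphons, no list of graphs of bounded degeneracy suffices.

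*Key words and phrases.* Graphon, low-degree polynomial, quasirandomness, signed subgraph count, sparse signal, stochastic block model, thresholding.

## 1. Introduction

Let $x_1,\dots,x_n$ be independent draws from a probability space $(\Omega,\mu)$, and let $W:\Omega^2\to[-1,1]$ be symmetric and measurable. Both may change with $n$. We observe a graph on $[n]$, coded by signs $Y_{ik}=Y_{ki}$ that are independent given the $x_i$ and satisfy

$$E(Y_{ik}\mid x_1,\dots,x_n)=W(x_i,x_k),\qquad i<k. \tag{1.1}$$

We call $W$ a graphon. When $\Omega$ is finite, (1.1) is a stochastic block model. The hypotheses of interest are

$$H_0:\text{ the graph is }G(n,1/2)\qquad\text{vs}\qquad H_1:\text{ the graph follows (1.1)}. \tag{1.2}$$

Subscripts $0$ and $1$ indicate the hypothesis under which a moment is taken. A sequence of statistics $f$ *strongly separates* the hypotheses if $\operatorname{Var}_0f+\operatorname{Var}_1f=o\{(E_1f-E_0f)^2\}$. It *weakly separates* them if this holds with $O$ in place of $o$. In both cases the two means must differ.

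Pattern graphs have no isolated vertices, and $v(H)$ and $e(H)$ are their numbers of vertices and edges. For a graph $F$ with vertices in $[n]$, put $\chi_F=\prod_{ik\in F}Y_{ik}$. These monomials are orthonormal under $H_0$. The *signed count* $f_H$ is the sum of $\chi_F$ over the $N_H$ copies $F$ of $H$, and $\hat f_H=f_H/\sqrt{N_H}$ is its standardized version. Define

$$\Phi(H)=\int\prod_{ik\in H}W(x_i,x_k)\,d\mu^{v(H)},\qquad \Psi(H)=|\Phi(H)|^{1/v(H)}.$$

For fixed $H$, $|E_1\hat f_H|$ is of order $\{\sqrt n\,\Psi(H)\}^{v(H)}$.

Signed counts are standard statistics for (1.2). Bubeck, Ding, Eldan and Rácz (2016) used triangles to detect latent geometry, and Jin, Ke and Luo (2021) used four-cycles to detect communities. Low-degree polynomials are also a common benchmark for efficient tests [Kunisky, Wein and Bandeira (2019)]. It is therefore natural to ask whether a short list of counts is as powerful as all polynomials of bounded degree, in the spirit of Chung, Graham and Wilson (1989). Yu, Zadik and Zhang (2024) showed that stars suffice for any planted subgraph; see also Elimelech and Huleihel (2025).

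Bangachev and Bresler (2025) studied kernels of both signs. They proved that stars and the four-cycle suffice for four classes of block models: diagonal ones, nonnegative ones, those whose community probabilities are bounded below, and those with two communities. They conjectured that

$$\mathcal A=\{K_{1,j}:j\ge1\}\cup\{K_3,\,C_4\}$$

suffices for every graphon. In our notation the conjecture has a Fourier form and a testing form.

- **(F)** For each $D$ there is a $C_D$ such that $\Psi(H)\le C_D\sup_{A\in\mathcal A}\Psi(A)$ for all $W$ and all connected $H$ with at most $D$ edges.
- **(T)** If polynomials of bounded degree strongly separate $H_0$ and $H_1$, then so do signed counts of members of $\mathcal A$.

To our knowledge both forms have remained open. We show that both are false, give a correct list for graphons of bounded rank, and show that no similar list exists in general.

There is a parallel with tests for high-dimensional means. For an $r$-element set $S\subset[n]$, let

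$$Z_S=(n-r)^{-1/2}\sum_{k\notin S}\ \prod_{i\in S}Y_{ik}. \tag{1.3}$$

These are standardized degrees for $r=1$ and standardized signed codegrees for $r=2$. Up to centering and scale, the four-cycle count is $\sum_{|S|=2}Z_S^2$. It is thus a sum-of-squares statistic, like those of Bai and Saranadasa (1996) and Chen and Qin (2010), and such statistics are weak when few coordinates carry signal. Zhong, Chen and Xu (2013), building on the Higher Criticism of Donoho and Jin (2004), addressed this by thresholding the coordinates before summing and then maximizing over the threshold. The large stars in $\mathcal A$ have a similar effect on the degrees, but nothing in $\mathcal A$ does so for the codegrees. Applying their construction to (1.3) yields the test of Section 3.

Related statistics have appeared elsewhere. Chen, Guo and Qiu (2023) threshold sample covariances, Chhor and Knight (2025) threshold degrees in bipartite graphs, and He, Xu, Wu and Pan (2021) combine U-statistics of several orders.

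Section 2 relates single threshold statistics to signed counts. Section 3 introduces the maximal test and treats bounded rank. Section 4 compares the test with the conjectured list and with larger lists. Section 5 gives explicit calculations, and Section 6 discusses what remains open. The proofs of the numbered results are in the Appendix.

## 2. Single threshold statistics

For a threshold $u\ge0$, define

$$Q_r(u)=\sum_{|S|=r}I(Z_S^2>u),\qquad T_r(u)=\sum_{|S|=r}(Z_S^2-u)_+=\int_u^\infty Q_r(y)\,dy .$$

The count $Q_r$ is the one used by Higher Criticism. The statistic $T_r(u)$ is the $L_2$-thresholding statistic of Zhong, Chen and Xu (2013) minus $uQ_r(u)$, a change that makes it continuous in $u$. Put

$$\tilde T_r(u)=\binom nr^{-1/2}\{T_r(u)-E_0T_r(u)\}.$$

The null mean is explicit, since under $H_0$ each $Z_S$ is a standardized sum of $n-r$ independent fair signs.

**Proposition 1.** *Let $1\le r<n$.*

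*(i) For every $y\ge0$, $\operatorname{Var}_0Q_r(y)\le4\binom nre^{-y/2}$.*

*(ii) Let $j\ge2$ be even and $n\ge r+2j$. There is a polynomial $\psi$ of degree $j/2$, whose coefficients are bounded by a constant depending only on $j$, such that*

$$\hat f_{K_{r,j}}=\psi'(0)\,\tilde T_r(0)+\int_0^\infty\psi''(u)\,\tilde T_r(u)\,du. \tag{2.1}$$

Part (i) says that the dependence among the $Z_S$ costs at most a factor of two in variance. Part (ii) writes the signed count of a complete bipartite graph as a combination of single threshold statistics. For $j=2$, which includes $C_4=K_{2,2}$, only the threshold $u=0$ appears.

## 3. Maximal thresholding

The useful threshold depends on the sparsity and strength of the signal, so we maximize over it. Let $\mathcal M_0=|\hat f_{K_2}|$ and

$$\mathcal M_r=\sup_{u\ge0}\ e^{u/8}\,|\tilde T_r(u)|,\qquad r\ge1 .$$

We use the weight $e^{u/8}$ instead of exact standardization so that the statistic stays bounded in probability under $H_0$.

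**Theorem 1.** *For $1\le r<n$, $E_0\mathcal M_r\le16$. For even $j\ge2$ and $n\ge r+2j$, every graph satisfies $|\hat f_{K_{r,j}}|\le C_j\mathcal M_r$, where $C_j$ depends only on $j$.*

By Markov's inequality, the test that rejects $H_0$ if

$$\mathcal M_0+\mathcal M_1+\mathcal M_2>33/\alpha \tag{3.1}$$

has level at most $\alpha$. It does not use $W$. It runs in polynomial time, because $\tilde T_r$ is piecewise linear with at most $n$ knots.

We next show that degrees and codegrees are enough at low rank. We say that $W$ has rank at most $\kappa$ if $W(x,y)=\sum_k\lambda_k\varphi_k(x)\varphi_k(y)$ almost everywhere, with at most $\kappa$ terms and with $\varphi_k$ orthonormal in $L^2(\mu)$. Block models with $\kappa$ communities of arbitrary sizes have this form. So do degree-corrected and mixed membership models with $\kappa-1$ communities. For even $J\ge2$, define

$$\mathcal B_J=\{K_2,\ K_{1,2},\ K_{1,J},\ C_4,\ K_{2,J}\},\qquad \varepsilon_J=\max_{B\in\mathcal B_J}\Psi(B).$$

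**Theorem 2.** *If $W$ has rank at most $\kappa$, then every graph $H$ of maximum degree at most $J$ satisfies*

$$\Psi(H)\le\sqrt\kappa\,\varepsilon_J. \tag{3.2}$$

*Moreover, every polynomial $f$ of degree $D\le J$ satisfies*

$$(E_1f-E_0f)^2\le\operatorname{Var}_0(f)\sum_{v=2}^{2D}\bigl(\kappa\,n\,\varepsilon_J^2\,e^{2\sqrt D}\bigr)^v. \tag{3.3}$$

Thus (F) becomes true at bounded rank once $K_{2,J}$ is added, and the triangle is not needed. The constant in (3.2) does not depend on $H$, and $\kappa$, $J$ and $D$ may grow with $n$. For example, suppose that $\kappa=n^{o(1)}$ and $\varepsilon_J\le n^{-1/2-\eta}$ for a fixed $\eta>0$. Then (3.3) rules out weak separation at any degree $D\le J$ with $D=o(\log^2n)$.

For the testing form, put

$$d(x)=\int W(x,y)\,d\mu(y),\qquad \sigma^2(x)=\int W(x,y)^2\,d\mu(y).$$

We use the following conditions.

- **(C.1)** The rank of $W$ is at most a constant $\kappa$.
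- **(C.2)** For a constant $c\in(0,1)$,
$$L_n:=n\min\bigl[\mu\{|d|\ge c\|d\|_\infty\},\ \mu\{\sigma\ge c\|\sigma\|_\infty\}\bigr]\to\infty .$$

Condition (C.2) excludes extreme vertex types that are too rare to be sampled reliably. It holds for any block model in which the expected size of the smallest community tends to infinity.

**Theorem 3.** *Under (C.1) and (C.2), the following are equivalent.*

*(a) Some sequence of polynomials of bounded degree strongly separates $H_0$ and $H_1$.*

*(b) For some fixed even $J$, $\sqrt n\,\varepsilon_J\to\infty$.*

*(c) For some fixed even $J$, the signed count of a maximizer of $\Psi$ over $\mathcal B_J$ strongly separates $H_0$ and $H_1$.*

*Any $J$ that satisfies (b) also satisfies (c). When these statements hold, the power of the test (3.1) tends to one for every fixed $\alpha\in(0,1)$.*

## 4. Power comparison

We first compare the test with the list $\mathcal A$. Take three communities $0,+,-$ with probabilities $a$, $(1-a)/2$ and $(1-a)/2$, and let

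$$W(0,+)=W(+,0)=\delta,\qquad W(0,-)=W(-,0)=-\delta,\qquad W=0\text{ otherwise}. \tag{4.1}$$

Call the vertices of community $0$ *special* and the others *ordinary*. A special vertex has the same expected degree as under $H_0$, but the rows of any two special vertices are correlated. The signal is therefore a sparse set of shifted codegrees, much as in the light bulb problem of Valiant (1988).

**Theorem 4.** *Consider the model (4.1).*

*(i) If $\delta=1$ and $a\to0$, then $\Psi(K_{2,3})/\sup_{A\in\mathcal A}\Psi(A)\to\infty$.*

*Now let $a=n^{-\beta}$ and $\delta=n^{-\zeta}$, where $0<\zeta<1/4$ and $1-2\zeta<\beta<1$.*

*(ii) We have $\sup_{A\in\mathcal A}|E_1\hat f_A|\to0$. Moreover, there is a coupling of $Y$ drawn under $H_1$ and $Y'$ drawn under $H_0$ such that*

$$E\{\hat f_A(Y)-\hat f_A(Y')\}^2\to0\qquad\text{for every fixed }A\in\mathcal A .$$

*(iii) For every even $J>(2\beta-1)/(1/2-2\zeta)$, the signed count of $K_{2,J}$ strongly separates $H_0$ and $H_1$. The power of the test (3.1) tends to one.*

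Part (i) disproves (F), and parts (ii) and (iii) disprove (T). By the coupling, any finite collection of counts from $\mathcal A$ has the same limiting joint law under both hypotheses, so combining them does not recover the signal. Three is the smallest possible number of communities, by the two-community theorem of Bangachev and Bresler (2025).

One might hope that a somewhat longer list restores (T) for all graphons. A graph is *$k$-degenerate* if each of its subgraphs has a vertex of degree at most $k$. Every graph in $\mathcal A$ or $\mathcal B_J$ is 2-degenerate. Graphs of treewidth at most $k$ are $k$-degenerate, and planar graphs are 5-degenerate.

**Theorem 5.** *For every $r\ge2$ there is a sequence of stochastic block models with the following properties.*

*(i) For a constant $j$, the signed count of the $r$-degenerate graph $K_{r,j}$ strongly separates $H_0$ and $H_1$. Also, $\mathcal M_r\to\infty$ in probability under $H_1$.*

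*(ii) No linear combination of monomials $\chi_F$, where the graphs $F$ are $(r-1)$-degenerate and have at most $n^{1/(4r^2)}$ edges, weakly separates $H_0$ and $H_1$.*

Hence (T) fails for every list of bounded degeneracy. In particular, it fails for the stars together with any finite list.

## 5. Explicit calculations

Take $\beta=4/5$ and $\zeta=1/8$ in (4.1). Formula (A.4) below gives the following orders for the standardized means.

| $H$ | $K_2$, $K_3$ | $K_{1,2}$ | $K_{1,4}$ | $C_4$ | $K_{2,4}$ | $K_{2,6}$ |
|---|---|---|---|---|---|---|
| $E_1\hat f_H$ | $0$ | $n^{-0.35}$ | $n^{-1.2}$ | $n^{-0.1}$ | $n^{0.4}$ | $n^{0.9}$ |

In this example a polynomial of degree eight succeeds, while all members of $\mathcal A$ fail by a polynomial margin.

Thresholding can also succeed when every polynomial of bounded degree fails. In (4.1), let $a=n^{-\beta}$ with $1/2<\beta<1$, and let $n\delta^4=20\log n$. By (A.4), for fixed $J$ and $B\in\mathcal B_J$,

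$$n^{v(B)/2}|\Phi(B)|=O\{na^2(\log n)^{J/2}\}=o(1).$$

So statement (a) of Theorem 3 fails.

However, with probability tending to one there are two special vertices. For the first two of them, $Z_S=\{1+o_p(1)\}\sqrt{20\log n}$. At $u=16\log n$ we then have $T_2(u)\ge1$ with probability tending to one, whereas $E_0T_2(u)\le4\binom n2n^{-8}$. It follows that $\mathcal M_2\ge n/2$ with probability tending to one.

## 6. Discussion

The conjectured list treats the codegrees as if their signal were always dense. At bounded rank this is its only defect, and thresholding removes it. At unbounded rank the signal can sit in the $r$-wise codegrees for any $r$.

Some questions remain. Inequality (3.2) holds without (C.2), but we do not know whether the power statement in Theorem 3 does. Theorem 5 concerns the testing form. It leaves open whether a list of bounded degeneracy satisfies the Fourier form at unbounded rank, since $\Phi$ can be inflated by events that almost never occur in the sample. Finally, the critical value in (3.1) is conservative, and in practice one would simulate it under $H_0$.

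## Appendix: Technical details

For disjoint sets $S,R\subset[n]$, let $K(S,R)$ be the complete bipartite graph with sides $S$ and $R$. When two copies of a graph are considered together, a vertex is *shared* if it belongs to both and *private* otherwise. For their edge sets $F_1,F_2$, we have $\chi_{F_1}\chi_{F_2}=\chi_{F_1\triangle F_2}$.

**Proof of Proposition 1.** Fix $S$, and put $m=n-r$ and $\xi_k=\prod_{i\in S}Y_{ik}$ for $k\notin S$. Under $H_0$ the $\xi_k$ are independent fair signs, and $\prod_{k\in R}\xi_k=\chi_{K(S,R)}$.

(i) Any function $g(Z_S)$ is a linear combination of the monomials $\chi_{K(S,R)}$. A nonempty complete bipartite graph determines its two sides, so each nonconstant monomial occurs for at most two sets $S$. By orthonormality,

$$\operatorname{Var}_0\sum_Sg(Z_S)\le2\sum_S\operatorname{Var}_0\,g(Z_S).$$

Take $g(z)=I(z^2>y)$ and apply Hoeffding's bound $P_0(Z_S^2>y)\le2e^{-y/2}$.

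(ii) Let $e_l$ be the $l$th elementary symmetric polynomial in the $\xi_k$. Since $\xi_k^2=1$,

$$e_1e_l=(l+1)e_{l+1}+(m-l+1)e_{l-1}.$$

Hence the normalized polynomials $h_l=l!\,m^{-l/2}e_l$ satisfy $h_0=1$, $h_1=Z_S$ and

$$h_{l+1}=Z_Sh_l-l\{1-(l-1)/m\}h_{l-1}.$$

For even $j$, it follows that $h_j$ is a polynomial of degree $j/2$ in $Z_S^2$, with coefficients bounded in terms of $j$.

Let $\omega=2$ if $j=r$ and $\omega=1$ otherwise. The sum of $e_j$ over $S$ equals $\omega f_{K_{r,j}}$, and $N_{K_{r,j}}=\binom nr\binom mj/\omega$. Since $\binom mj\ge(m/2)^j/j!$, we obtain

$$\hat f_{K_{r,j}}=\binom nr^{-1/2}\sum_S\psi(Z_S^2)$$

for a polynomial $\psi$ as in the statement, with $E_0\psi(Z_S^2)=0$. For $y\ge0$, Taylor's formula gives

$$\psi(y)=\psi(0)+\psi'(0)y+\int_0^\infty\psi''(u)(y-u)_+\,du.$$

Substitute $y=Z_S^2$, sum over $S$ and subtract the null expectation to get (2.1). ∎

**Proof of Theorem 1.** Since $e^{u/8}\le e^{y/8}$ for $y\ge u$,

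$$\mathcal M_r\le\binom nr^{-1/2}\int_0^\infty e^{y/8}\,|Q_r(y)-E_0Q_r(y)|\,dy.$$

By Proposition 1(i), the null expectation of the right side is at most $2\int_0^\infty e^{-y/8}dy=16$. By (2.1),

$$|\hat f_{K_{r,j}}|\le\Bigl\{|\psi'(0)|+\int_0^\infty|\psi''(u)|e^{-u/8}du\Bigr\}\mathcal M_r ,$$

and the factor in braces is bounded in terms of $j$. ∎

The next lemma holds at any rank. Its proof is a repeated use of Hölder's inequality, in the manner of Finner (1992), with exponents and order of integration set by the degrees.

**Lemma A.1.** *Let $F$ have degrees $g_i$ and maximum degree $\Delta$. Let $\varepsilon\ge0$, and let $\Lambda\ge1$ be a nondecreasing function. Suppose that $|\Phi(K_2)|\le\varepsilon^2$ and that, for all real $g\in[2,\Delta]$,*

$$\int|d|^g\,d\mu\le\Lambda(g)\,\varepsilon^{g+1},\qquad \int\sigma^g\,d\mu\le\Lambda(g)\,\varepsilon^{g/2+1}. \tag{A.1}$$

*Then $|\Phi(F)|\le\varepsilon^{v(F)}\prod_i\Lambda(g_i)$.*

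*Proof.* Both sides are multiplicative over components, so we may assume that $F$ is connected and is not $K_2$.

First integrate out the leaves. A leaf attached to $i$ produces the factor $d(x_i)$. Then take absolute values and integrate the remaining variables in order of nondecreasing degree in $F$.

We claim inductively that, when $x_i$ is reached, it appears in exactly $g_i$ factors, one for each neighbor $k$. The factor is

- $|d(x_i)|$, if $k$ is a leaf;
- $|W(x_i,x_k)|$, if $x_k$ has not yet been integrated;
- $\sigma(x_i)^{2/g_k}$, if $k$ is not a leaf and $x_k$ has been integrated.

Apply Hölder's inequality in $x_i$, with all $g_i$ exponents equal to $g_i$. A factor of the second kind becomes

$$\|W(\cdot,x_k)\|_{g_i}\le\sigma(x_k)^{2/g_i},$$

because $|W|\le1$ and $g_i\ge2$. This is the factor of the third kind for vertex $k$, which proves the claim.

A factor of the first kind becomes $\|d\|_{g_i}\le\Lambda(g_i)^{1/g_i}\varepsilon^{1/g_i+1}$. For a factor of the third kind we have $2\le g_k\le g_i$, so $2g_i/g_k\in[2,g_i]$. By (A.1) it becomes

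$$\Bigl(\int\sigma^{2g_i/g_k}d\mu\Bigr)^{1/g_i}\le\Lambda(g_i)^{1/g_i}\,\varepsilon^{1/g_i+1/g_k}.$$

In the end each edge $ik$ contributes at most $\Lambda(g_i)^{1/g_i}\varepsilon^{1/g_i+1/g_k}$, where $i$ is the endpoint integrated later. Multiplying over the edges and using $\sum_{ik\in F}(1/g_i+1/g_k)=v(F)$ proves the lemma. ∎

**Proof of Theorem 2.** Put $\varepsilon=\sqrt\kappa\,\varepsilon_J$. Clearly $|\Phi(K_2)|\le\varepsilon^2$. For $j\in\{2,J\}$,

$$\int|d|^j\,d\mu=\Phi(K_{1,j})\le\varepsilon^{j+1}.$$

For $\sigma$ we use the argument behind the bound of Welch (1974). Let $b(x)=(\lambda_k\varphi_k(x))_k\in\mathbb R^\kappa$. Then $\sigma(x)=\|b(x)\|$ and $\int W(x,z)W(y,z)\,d\mu(z)=\langle b(x),b(y)\rangle$. Therefore

$$\Phi(K_{2,j})=\iint\langle b(x),b(y)\rangle^j\,d\mu\,d\mu=\Bigl\|\int b^{\otimes j}d\mu\Bigr\|^2,$$

where the norm on tensors is Euclidean. The $(j/2)$th tensor power of the identity matrix $I_\kappa$ has norm $\kappa^{j/4}$. The Cauchy–Schwarz inequality gives

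$$\int\sigma^j\,d\mu=\Bigl\langle\int b^{\otimes j}d\mu,\ I_\kappa^{\otimes j/2}\Bigr\rangle\le\kappa^{j/4}\,\Phi(K_{2,j})^{1/2}\le\varepsilon^{j/2+1}.$$

Moments are log-convex in the exponent, so these bounds extend from $\{2,J\}$ to the interval between them:

$$\int|d|^g\,d\mu\le\varepsilon^{g+1},\qquad\int\sigma^g\,d\mu\le\varepsilon^{g/2+1},\qquad 2\le g\le J. \tag{A.2}$$

Lemma A.1 with $\Lambda=1$ now yields (3.2).

For (3.3), write $f=E_0f+\sum_Fc_F\chi_F$, where $1\le e(F)\le D$. Then $\operatorname{Var}_0f=\sum c_F^2$ and $E_1f-E_0f=\sum c_F\Phi(F)$. Since $k!\le D^k$ for $k\le D$, the number of such $F$ with $v$ vertices is at most

$$n^v\sum_{k\le D}\frac{v^{2k}}{k!}\le n^v\sum_{k\ge0}\frac{(v^2D)^k}{(k!)^2}\le n^ve^{2v\sqrt D}.$$

Each of them has $\Phi(F)^2\le\varepsilon^{2v}$ by (3.2), and $2\le v\le2D$. The Cauchy–Schwarz inequality completes the proof. ∎

**Proof of Theorem 3.** Statement (a) implies (b) by (3.3), with $J$ an even bound on the degree. Clearly (c) implies (a).

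Assume (b). Let $H$ maximize $\Psi$ over $\mathcal B_J$, and put $v=v(H)$ and $\varepsilon=\sqrt\kappa\,\varepsilon_J$. Then $n\varepsilon^2\to\infty$, and $|E_1f_H|$ is of order $(n\varepsilon)^v$. Also $\operatorname{Var}_0f_H\le n^v=o\{(n\varepsilon)^{2v}\}$. As in Yu, Zadik and Zhang (2024), we bound the variance under $H_1$ by comparing overlaps with the maximizer.

Let $\Lambda_*=\max(1,c^{-J}n\varepsilon/L_n)$. By (C.2) and (A.2) with $g=J$,

$$\|d\|_\infty\le\varepsilon\Lambda_*^{1/J},\qquad\|\sigma\|_\infty\le\varepsilon^{1/2}\Lambda_*^{1/J}.$$

Hence (A.1) holds on $[2,2J]$, with $\Lambda(g)=1$ for $g\le J$ and $\Lambda(g)=\Lambda_*$ for $g>J$.

Take two copies $F_1,F_2$ of $H$ with $s$ shared vertices. If $s=0$, then $\chi_{F_1}$ and $\chi_{F_2}$ are independent. Otherwise their covariance is at most $|\Phi(F_1\triangle F_2)|$. In $F_1\triangle F_2$, each of the $2(v-s)$ private vertices has degree between $1$ and $J$. Each shared vertex is either isolated, and is then deleted, or has degree at most $2J$. Lemma A.1 gives

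$$|\Phi(F_1\triangle F_2)|\le\varepsilon^{2(v-s)}\{\max(1,\varepsilon\Lambda_*)\}^s. \tag{A.3}$$

Here $\max(1,\varepsilon\Lambda_*)=o(n\varepsilon^2)$, because $\varepsilon\le\sqrt\kappa$, $n\varepsilon^2\to\infty$ and $L_n\to\infty$. There are $O(n^{2v-s})$ pairs with $s$ shared vertices. Summing (A.3) over $s\ge1$ gives $\operatorname{Var}_1f_H=o\{(n\varepsilon)^{2v}\}$. This proves (c) with the same $J$.

Finally, (c) and Chebyshev's inequality give $|\hat f_H|\to\infty$ in probability under $H_1$. The graph $H$ is $K_2$, or is $K_{r,j}$ with $r\in\{1,2\}$ and $j\in\{2,J\}$. By Theorem 1, $\mathcal M_0+\mathcal M_1+\mathcal M_2\to\infty$ in probability. ∎

**Proof of Theorem 4.** A labeling of $H$ contributes to $\Phi(H)$ only if every edge joins a special vertex to an ordinary one. Averaging over the sign of an ordinary vertex gives zero unless its degree is even. Hence $\Phi(K_3)=0$ and

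$$\begin{aligned}\Phi(K_{1,j})&=(1-a)(a\delta)^j\,I(j\text{ even}),\\ \Phi(K_{2,j})&=\delta^{2j}\{a^2(1-a)^j+a^j(1-a)^2\,I(j\text{ even})\}.\end{aligned} \tag{A.4}$$

(i) For $\delta=1$, every star has $\Psi\le a^{2/3}$, and $\Psi(C_4)\le2^{1/4}a^{1/2}$. On the other hand, $\Psi(K_{2,3})=a^{2/5}(1-a)^{3/5}$. The ratio is therefore at least of order $a^{-1/10}$.

(ii) Put $w=\sqrt n\,a$. The assumptions give $w\to0$, $na\to\infty$ and $na\delta^2\to0$. The triangle and the odd stars have mean zero. By (A.4), $|E_1\hat f_{C_4}|\le2(na\delta^2)^2$. Uniformly over even $j\ge2$,

$$|E_1\hat f_{K_{1,j}}|\le\sqrt n\,(w\delta)^j\le w\,na\delta^2 .$$

This proves the first claim.

To construct the coupling, draw $Y$ under $H_1$. Let $Y'$ agree with $Y$ on pairs of ordinary vertices, and let it consist of fresh fair signs elsewhere. Then $Y'$ has the null law and is independent of the labels.

Fix $A\in\mathcal A$ and put $v=v(A)$. Let $g$ be the sum of $\chi_F$ over those copies of $A$ that contain a special vertex. Then

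$$f_A(Y)-f_A(Y')=g(Y)-g(Y'),\qquad Eg(Y')^2\le vaN_A=o(n^v).$$

It remains to show that $n^{-v}Eg(Y)^2\to0$.

Expand the square. Group the pairs of copies by their pattern of overlap and by which vertices are special. The number of groups is bounded, and a pattern with $s$ shared vertices occurs $O(n^{2v-s})$ times. After division by $n^v$, each private vertex carries $\sqrt n$ times the probability of its type. Each shared vertex carries the probability of its type, and we assign the square root of this to each copy. Within one copy the weights are therefore at most

- $w$ for a special vertex, since $\sqrt a\le w$;
- $1$ for a shared ordinary vertex;
- $\sqrt n$ for a private ordinary vertex.

All edges at a private vertex belong to $F_1\triangle F_2$. So a group contributes zero unless every private ordinary vertex has even degree and only special neighbors. In that case each edge at such a vertex contributes a factor $\delta$. We bound the other edge factors by one in absolute value.

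In a member of $\mathcal A$, every neighbor of a vertex of degree at least two has degree at most two. Each private ordinary vertex can thus take a factor $w^{1/2}$ from each of two neighbors, without any special vertex being used more than twice. Together with two of its edges, its weight becomes

$$\sqrt n\,w\,\delta^2=na\delta^2=o(1).$$

All remaining weights are at most one. If a copy has no private ordinary vertex, it still contains a special vertex, of weight at most $w=o(1)$. Every group therefore contributes $o(1)$.

(iii) Conditions (C.1) and (C.2) hold, since there are three communities and $na\to\infty$. By (A.4), $n^{(J+2)/2}\Phi(K_{2,J})$ is of order

$$n^{1-2\beta+J(1/2-2\zeta)},$$

which tends to infinity. The other members $B$ of $\mathcal B_J$ belong to $\mathcal A$ and satisfy $\sqrt n\,\Psi(B)\to0$ by (ii). So $K_{2,J}$ is the maximizer for large $n$, and Theorem 3 applies. ∎

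**Proof of Theorem 5.** The construction is modeled on sparse parity problems. Put

$$\ell=n^{1/4},\qquad a=\ell/n,\qquad\eta=\frac1{16r},\qquad\delta=n^{-(1/2-\eta)/r}.$$

Let $G$ be a vector space over $\mathbb F_2$, with the standard dot product, whose size $N$ lies in $[\ell^{r-1/2},2\ell^{r-1/2})$. Each vertex is special with probability $a$ and ordinary otherwise, and independently receives a uniform label in $G$. Between a special vertex labeled $s$ and an ordinary vertex labeled $y$, let $W=\delta(-1)^{s\cdot y}$. Let $W=0$ on all other pairs.

A *zero-sum set* is a nonempty set of special vertices whose labels add to zero. Let $k$ be an ordinary vertex and $S$ a nonempty set of other vertices. Averaging over the label of $k$, with everything else fixed, gives

$$E\prod_{i\in S}W(x_i,x_k)=\delta^{|S|}\,I(S\text{ is a zero-sum set}). \tag{A.5}$$

(i) Let $\nu$ be the number of zero-sum sets of size $r$. Then $E\nu=\binom nra^r/N\to\infty$. Given that there are $M$ special vertices, $\nu$ is a sum of $\binom Mr$ pairwise independent Bernoulli$(1/N)$ variables. Since $M$ is binomial with mean $\ell\to\infty$,

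$$E\nu^2=\{1+o(1)\}(E\nu)^2.$$

Fix an even $j>2r/\eta$. Write $f=f_{K_{r,j}}=\sum_{S,R}\chi_{K(S,R)}$, where $|S|=r$ and $|R|=j$, and put $\lambda=n\delta^r=n^{1/2+\eta}$. By (A.5), every assignment of types contributes a nonnegative amount to $E_1f$. Keeping only those in which all of $R$ is ordinary,

$$E_1f\ge\{1-o(1)\}\,E\nu\cdot\lambda^j/j!. \tag{A.6}$$

For the second moment, consider two copies $K(S_1,R_1)$ and $K(S_2,R_2)$. Call one of the $2j$ positions in $R_1$ and $R_2$ *free* if its vertex is private and ordinary. Average over the labels of the free vertices by (A.5), and bound all other edge factors by one in absolute value. For fixed $S_1,S_2$ and a fixed pattern of overlaps and types, summing over the vertices in these positions gives at most

- $\lambda\,I(S_i\text{ is a zero-sum set})$ for a free position in $R_i$;
- $na=\ell$ for a private special vertex;
- $n$ for two positions held by the same vertex;
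- $O(1)$ for a position held by a vertex of $S_1\cup S_2$.

Thus each position that is not free contributes $O(\sqrt n)=O(\lambda n^{-\eta})$.

There are three cases. If all positions are free, the total is at most $E\nu^2\cdot(\lambda^j/j!)^2$. If some position is not free but each copy has a free one, the total is $O(E\nu^2\cdot\lambda^{2j}n^{-\eta})$. If one copy has no free position, the total is $O(n^{2r-\eta j}\lambda^{2j})=o(\lambda^{2j})$.

Comparing with (A.6) gives $\operatorname{Var}_1f=o\{(E_1f)^2\}$. Also

$$\operatorname{Var}_0f\le n^{r+j}=n^{r-2\eta j}\lambda^{2j}=o\{(E_1f)^2\}.$$

So $f$ strongly separates the hypotheses. By Theorem 1, $\mathcal M_r\to\infty$ in probability under $H_1$.

(ii) We use a conditional low-degree argument, as in Bandeira et al. (2022) and Coja-Oghlan et al. (2022). Let $\mathcal E$ be the event that no zero-sum set has fewer than $r$ elements. It depends only on the types and on the labels of the special vertices, and

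$$P(\mathcal E^c)\le\sum_{k=1}^{r-1}\ell^k/N\to0.$$

Put $D=n^{1/(4r^2)}$. Let $\mathcal F$ be the family of $(r-1)$-degenerate graphs $F$ with vertices in $[n]$ and $1\le e(F)\le D$.

For $F\in\mathcal F$, split $E_1(\chi_FI_{\mathcal E})$ according to the sets $U$ and $V$ of special and ordinary vertices of $F$. By (A.5), a term vanishes unless all edges join $U$ to $V$ and every vertex of $V$ has degree at least $r$. Such a term is at most $a^{|U|}\delta^{e(F)}$ in absolute value. It also has $|U|\le D$, and degeneracy gives

$$r|V|\le e(F)\le(r-1)(|U|+|V|),\qquad\text{so that}\qquad|V|\le(r-1)|U|.$$

There are at most $2^{v(F)}$ terms, so the square of their sum is at most $2^{v(F)}$ times the sum of their squares. To sum over $F$, choose $U$, then $V$, and then the neighborhood of each vertex of $V$. Since $D\delta^2\to0$, for large $n$ each neighborhood contributes at most

$$\sum_{i\ge r}\binom{|U|}i\delta^{2i}\le2(D\delta^2)^r.$$

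We have $na^2=n^{-1/2}$ and $n(D\delta^2)^r=n^{3/(8r)}$. Therefore

$$\sum_{F\in\mathcal F}\{E_1(\chi_FI_{\mathcal E})\}^2\le\sum_{k\ge1}(2n^{-1/2})^k\sum_{b=1}^{(r-1)k}\bigl(4n^{3/(8r)}\bigr)^b\le2\sum_{k\ge1}\bigl(2\cdot4^rn^{-1/8}\bigr)^k\to0. \tag{A.7}$$

Now let $f$ be any linear combination of a constant and the monomials $\chi_F$ with $F\in\mathcal F$. Then

$$P(\mathcal E)\,(E_1f-E_0f)=E_1\{(f-E_0f)I_{\mathcal E}\}+E_1\{(f-E_1f)I_{\mathcal E^c}\}.$$

By the Cauchy–Schwarz inequality and (A.7), the first term on the right is $o(1)\sqrt{\operatorname{Var}_0f}$. The second is at most $\sqrt{P(\mathcal E^c)\operatorname{Var}_1f}$ in absolute value. Hence

$$(E_1f-E_0f)^2=o(\operatorname{Var}_0f+\operatorname{Var}_1f),$$

which excludes weak separation. ∎
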